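\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{openproblem}[theorem]{Open Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{Step}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\NA}{NA}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\near}{near}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[No bounded convex antiproximinal sets in $L_1$]{The space $L_1$ contains no bounded closed convex antiproximinal set}
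\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every non-empty bounded closed convex subset of $L_1[0,1]$ contains a nearest point to some point outside it, and that this remains true for every equivalent norm. This settles the problem of the existence of bounded convex antiproximinal sets in $L_1$. The result follows from a simultaneous Bishop--Phelps theorem: in a Banach lattice not containing $c_0$, the functionals which attain their supremum on each of countably many given bounded closed convex sets are norm dense in the dual. The same holds in $L$-embedded spaces, and it fails in every space containing $c_0$. As an application, we determine which separable Banach lattices can be renormed to have an algebraically trivial set of norm-attaining functionals.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, $X$ is a non-zero real Banach space with closed unit ball $B_X$ and dual $X^*$, and convex sets are non-empty. If $C\subset X$ is bounded, closed and convex, $\Sigma(C)$ denotes the set of those $f\in X^*$ which attain their supremum on $C$. Thus $\NA(X,\R):=\Sigma(B_X)$ is the set of norm-attaining functionals. We also put
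$$
\near(C):=\bigl\{c\in C\colon \|x-c\|=\dist(x,C)\text{ for some }x\in X\setminus C\bigr\},
$$
and $C$ is called \emph{antiproximinal} when $\near(C)$ is empty. By the separation theorem,
\begin{equation}\label{eq-criterion}
C\text{ is antiproximinal}\quad\Longleftrightarrow\quad \Sigma(C)\cap\NA(X,\R)=\{0\},
\end{equation}
see \cite{ET}. According to the Bishop--Phelps theorem \cite{BP}, both $\Sigma(C)$ and $\NA(X,\R)$ are dense in $X^*$. The issue is whether they must have a non-zero element in common.

The question of which Banach spaces contain a bounded closed convex antiproximinal set goes back to V.~Klee \cite{Klee} in the 1960's. M.~Edelstein \cite{Edelstein} showed that separable dual spaces do not. Neither do spaces with the Radon--Nikod\'ym property, in which every $\Sigma(C)$ is residual (see \cite{Bourgain}). On the other hand, Edelstein and A.~C.~Thompson \cite{ET} found such a set in $c_0$ in 1972. Examples in spaces of continuous functions were given by S.~Cobza\c{s} \cite{Cobzas76} and others, and V.~S.~Balaganskii \cite{Balaganskii} obtained them in every infinite-dimensional $C(K)$ space. The survey \cite{Cobzas99} gives an account of the subject. The work closest to ours is that of J.~M.~Borwein, M.~Jim\'enez-Sevilla and J.~P.~Moreno \cite{BJM}. They proved that a space with a complemented copy of $c_0$ has an antiproximinal convex body for a suitable norm. They also proved that a space with the convex point of continuity property (CPCP) has no \emph{pair of antiproximinal norms}, that is, no two equivalent norms whose only common norm-attaining functional is zero.

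These results leave out $L_1[0,1]$, which fails the CPCP and does not contain $c_0$. If a measure $\mu$ has an atom of finite measure, then $\NA(L_1(\mu),\R)$ has interior points, and the Bishop--Phelps theorem excludes antiproximinal sets of the above kind. But $\NA(L_1[0,1],\R)$ is of the first category, so neither this argument nor Baire's theorem is of any help. To our knowledge, it has remained open whether $L_1[0,1]$ contains a bounded closed convex antiproximinal set, either for its usual norm or for an equivalent one.

We show here that it does not. The reason is a property which does not refer to any particular norm. Let us say that $X$ has the \emph{simultaneous Bishop--Phelps property} if, given bounded closed convex sets $C_k\subset X$, functionals $f_k\in X^*$ ($k\in\N$) and $\eps>0$, there is a single $g\in X^*$ such that
\begin{equation}\label{eq-SBP}
\|g\|\leq\eps\qquad\text{and}\qquad f_k+g\in\Sigma(C_k)\quad\text{for every }k\in\N.
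\end{equation}
This property is invariant under isomorphisms and, by the Hahn--Banach theorem, it passes to closed subspaces. Theorem~\ref{theorem-main} establishes it for every Banach lattice which does not contain $c_0$. In particular, failing the CPCP is not enough to have a pair of antiproximinal norms.

One ingredient of our proof is related to M.~Mart\'{\i}n's construction \cite{Martin} of a renorming of $c_0$ whose set of norm-attaining functionals is \emph{algebraically trivial}, meaning that it meets each two-dimensional subspace in at most two lines. That construction builds on \cite{DGS,KLMW,Read}, and its new device is the following. When an order bounded set is added to the unit ball of $\ell_1$, the new norm still behaves like the old one on the coordinates which exceed the order bound \cite[Lemma~1]{Martin}. One sums a sequence of such norms, and selects the useful summand only after the vectors under study have been fixed. We form a similar sum of norms on function spaces, with growing order bounds, and use it for the opposite purpose of producing norm-attaining functionals.

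The resulting norm strictly increases under perturbations which tend to zero in measure but not in norm. We combine it with a non-symmetric distance for which those perturbations cost nothing, and which is complete on bounded sets in the absence of $c_0$. A variational principle then gives a support point of the closure of $\sum_k C_k$, and Koml\'os' theorem shows that this point lies in the sum itself.

The main theorem is complemented as follows.
\begin{enumerate}[-]
\item No space containing $c_0$ has the simultaneous Bishop--Phelps property, so the theorem is a characterization for Banach lattices (Remark~\ref{remark-c0}).
\item All $L$-embedded spaces, in particular all preduals of von Neumann algebras, have the property (Proposition~\ref{prop-Lembedded}).
\item In a space with the property, every bounded closed convex set $C$ is the closed convex hull of $\near(C)$ (Proposition~\ref{prop-near}).
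\end{enumerate}
In Subsection~\ref{subsec-NA} we return to Mart\'{\i}n's example, and show that an infinite-dimensional separable Banach lattice admits a norm of that kind only if it contains $c_0$.

\section{The simultaneous Bishop--Phelps theorem}

Our goal is the following statement. Recall that a Banach lattice which does not contain $c_0$ is order continuous \cite[Section~1.a]{LT}.

\begin{theorem}\label{theorem-main}
Let $X$ be a Banach space which contains no isomorphic copy of $c_0$ and is isomorphic to a closed subspace of an order continuous Banach lattice (for instance, $L_1(\mu)$ with any equivalent norm). Then $X$ has the simultaneous Bishop--Phelps property. In particular, $\bigcap_{k}\Sigma(C_k)$ is norm dense in $X^*$ for every sequence $(C_k)$ of bounded closed convex subsets of $X$, and no bounded closed convex subset of $X$ is antiproximinal.
\end{theorem}

The proof rests on two lemmas. In both of them, $(\Omega,\mu)$ is a probability space and $E$ is an ideal of $L_1(\mu)$ containing $L_\infty(\mu)$, endowed with a complete order continuous lattice norm $\|\cdot\|\geq\|\cdot\|_1$. We call such an $E$ an \emph{order continuous function space}. Passing to almost everywhere convergent subsequences, order continuity gives that
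\begin{equation}\label{eq-dominated}
z\in E,\quad u_j\to0\text{ in measure}\qquad\Longrightarrow\qquad \bigl\||z|\wedge|u_j|\bigr\|\to0.
\end{equation}
We will also use the pointwise inequalities
\begin{equation}\label{eq-pointwise}
0\leq |z|+|u|-|z+u|\leq 2\bigl(|z|\wedge|u|\bigr)\qquad(z,u\in E).
\end{equation}

The first lemma is our version of the sum of norms in \cite{Martin}. Gauges of this form also appear in the interpolation scheme of \cite{DFJP}, and lattice renormings with a Kadec--Klee type property such as (d) go back to Davis, Ghoussoub and Lindenstrauss \cite{DGL}.

\begin{lemma}\label{lemma-norm}
For $m\in\N$, let $p_m$ be the Minkowski functional of $B_E+mB_{L_\infty(\mu)}$, and put
$$
p(x)=\sum_{m=1}^\infty\frac{1}{2^m}\,p_m(x)\qquad(x\in E).
$$
Let $\delta>0$ and let $(u_j)$ be a sequence in $E$ which tends to zero in measure and satisfies $\|u_j\|\geq\delta$ for every $j$. Then:
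\begin{enumerate}[(a)]
\item $p_m$ and $p$ are equivalent lattice norms on $E$, with $p_m\leq\|\cdot\|$ and $p\leq\|\cdot\|$;
\item $\lim_m p_m(z)=0$ for every $z\in E$;
\item $\liminf_j p_m(u_j)\geq\delta$ for every $m\in\N$;
\item $\liminf_j p(z+u_j)>p(z)$ for every $z\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\lambda>0$ and $x\in E$ we have
\begin{equation}\label{eq-truncation}
x\in\lambda\bigl(B_E+mB_{L_\infty(\mu)}\bigr)\quad\Longleftrightarrow\quad\bigl\|(|x|-\lambda m)^+\bigr\|\leq\lambda.
\end{equation}
Indeed, if $x=y+v$ with $|v|\leq\lambda m$, then $(|x|-\lambda m)^+\leq|y|$, with equality when $v$ is the truncation of $x$ at the levels $\pm\lambda m$. Assertion (a) follows from \eqref{eq-truncation} and the inclusions $B_E\subset B_E+mB_{L_\infty(\mu)}\subset(1+m\|\mathbf 1\|)B_E$.

(b). For fixed $\lambda>0$, order continuity gives $\|(|z|-\lambda m)^+\|\to0$ as $m\to\infty$. By \eqref{eq-truncation}, $p_m(z)\leq\lambda$ for large $m$.

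(c). Suppose that $p_m(u_j)<\lambda<\delta$ for infinitely many $j$. For these $j$, \eqref{eq-truncation} yields
$$
\delta\leq\|u_j\|\leq\bigl\|(|u_j|-\lambda m)^+\bigr\|+\bigl\||u_j|\wedge\lambda m\bigr\|\leq\lambda+\bigl\||u_j|\wedge\lambda m\bigr\|.
$$
The last term tends to zero by \eqref{eq-dominated}, which is impossible.

(d). By (a) and \eqref{eq-pointwise},
$$
\max\{p_m(z),p_m(u_j)\}\leq p_m(|z|+|u_j|)\leq p_m(z+u_j)+2\bigl\||z|\wedge|u_j|\bigr\|.
$$
Hence $\liminf_jp_m(z+u_j)\geq\max\{p_m(z),\delta\}$ for every $m$, by (c) and \eqref{eq-dominated}. Fatou's lemma for series gives
$$
\liminf_j p(z+u_j)\geq\sum_{m=1}^\infty\frac1{2^m}\max\{p_m(z),\delta\}.
$$
The right-hand side exceeds $p(z)$, since (b) provides an $m$ with $p_m(z)<\delta$.
\end{proof}

The second lemma introduces the non-symmetric distance. It is the only place where the absence of $c_0$ is used.

\begin{lemma}\label{lemma-rho}
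Define
$$
\rho(z,w)=\bigl\|\,|z|+|w-z|-|w|\,\bigr\|\qquad(z,w\in E).
$$
Then:
\begin{enumerate}[(a)]
\item $\rho$ is continuous, $\rho(z,z)=0$, and $\rho(z,v)\leq\rho(z,w)+\rho(w,v)$ for all $z,w,v$;
\item $\rho(z,z+u)\leq2\bigl\||z|\wedge|u|\bigr\|\leq2\|u\|$ for all $z,u$;
\item if $X$ is a closed subspace of $E$ not containing $c_0$, then every bounded sequence $(z_n)$ in $X$ with $\sum_n\rho(z_n,z_{n+1})<\infty$ converges in norm.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $d(z,w)=|z|+|w-z|-|w|$, which is a positive element of $E$. We have
$$
d(z,w)+d(w,v)-d(z,v)=|w-z|+|v-w|-|v-z|\geq0,
$$
and (a) follows. Assertion (b) is a consequence of \eqref{eq-pointwise}.

(c). For every $N$ and every choice of signs $\theta_n$,
$$
\left|\sum_{n=1}^N\theta_n(z_{n+1}-z_n)\right|\leq\sum_{n=1}^N|z_{n+1}-z_n|=|z_{N+1}|-|z_1|+\sum_{n=1}^Nd(z_n,z_{n+1}).
$$
The norm of the right-hand side is bounded independently of $N$, so the series $\sum_n(z_{n+1}-z_n)$ is weakly unconditionally Cauchy in $X$. As $X$ does not contain $c_0$, it converges by the Bessaga--Pe{\l}czy\'nski theorem \cite{BePe}.
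\end{proof}

Two standard facts will be needed in a specific form. The first is a variant of Ekeland's principle \cite{Ekeland}, proved by the ordering argument of Br\'ezis and Browder \cite{BB}. The second is the separation step of the Bishop--Phelps theorem.

\begin{observation}\label{obs-Ekeland}
Let $X$ be a Banach space and let $\rho\colon X\times X\longrightarrow[0,\infty)$ have the properties in Lemma~\ref{lemma-rho}.(a). Suppose that every bounded sequence $(z_n)$ with $\sum_n\rho(z_n,z_{n+1})<\infty$ converges. Let $A\subset X\times\R$ be non-empty, closed and bounded, let $q$ be a continuous seminorm on $X$, and let $\eta>0$. Then there is $(z,t)\in A$ such that
$$
s+\eta q(w)\leq t+\eta q(z)+\eta\rho(z,w)\qquad\bigl((w,s)\in A\bigr).
$$
\end{observation}

\begin{proof}
The function $F(w,s)=s+\eta q(w)$ is continuous and bounded on $A$. Write $(w,s)\preceq(w',s')$ if $\eta\rho(w,w')\leq F(w',s')-F(w,s)$. This relation on $A$ is reflexive, transitive and closed. Choose inductively $a_n=(z_n,t_n)\in A$ with
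$$
a_n\preceq a_{n+1}\qquad\text{and}\qquad F(a_{n+1})\geq\sup\{F(b)\colon b\in A,\ a_n\preceq b\}-\tfrac1n.
$$
The sequence $(F(a_n))$ is non-decreasing and bounded, so $\sum_n\rho(z_n,z_{n+1})<\infty$. Hence $(z_n)$ converges, and so does $t_n=F(a_n)-\eta q(z_n)$. The limit $a=(z,t)$ belongs to $A$ and $a_n\preceq a$ for every $n$. If $b=(w,s)\in A$ violated the required inequality, we would have $a\preceq b$ and $F(b)>F(a)$. But then $a_n\preceq b$, so $F(b)\leq F(a_{n+1})+1/n$ for every $n$, and thus $F(b)\leq F(a)$.
\end{proof}

\begin{observation}\label{obs-separation}
Let $D\subset X\times\R$ be convex, let $\eps>0$, and let $(z,t)\in D$ satisfy $s-t\leq\eps\|w-z\|$ for every $(w,s)\in D$. Then there is $g\in X^*$ with $\|g\|\leq\eps$ such that $s+g(w)\leq t+g(z)$ for every $(w,s)\in D$.
\end{observation}

\begin{proof}
The convex set $D-(z,t)$ contains the origin and misses the open convex cone $U=\{(x,r)\colon r>\eps\|x\|\}$. So some functional $(x,r)\longmapsto g(x)+\alpha r$ is positive on $U$ and non-positive on $D-(z,t)$. Since $(0,1)\in U$, we may take $\alpha=1$. Positivity on $U$ then gives $\|g\|\leq\eps$.
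\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem-main}]
Fix $(C_k)$, $(f_k)$ and $\eps>0$. We find a functional $g$ satisfying \eqref{eq-SBP} in seven steps.

\begin{step}\label{step-primal}
Multiplying $C_k$ by a positive number does not change $\Sigma(C_k)$, so we may assume that
$$
\|c\|\leq2^{-k}\quad\text{and}\quad|f_k(c)|\leq2^{-k}\qquad(c\in C_k,\ k\in\N).
$$
On the convex set $\Pi=\prod_kC_k$, consider the affine maps
$$
S(y)=\sum_{k=1}^\infty y_k\in X,\qquad L(y)=\sum_{k=1}^\infty f_k(y_k)\in\R\qquad\bigl(y=(y_k)\in\Pi\bigr).
$$
The series converge uniformly, so $S$ and $L$ are continuous for the product of the norm topologies. The set
$$
D=\{(S(y),L(y))\colon y\in\Pi\}\subset X\times\R
$$
is bounded and convex, but it need not be closed. It is enough to find $x\in\Pi$ such that
\begin{equation}\label{eq-goal}
L(y)-L(x)\leq\eps\|S(y)-S(x)\|\qquad(y\in\Pi).
\end{equation}
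Indeed, Observation~\ref{obs-separation} then gives $g\in X^*$ with $\|g\|\leq\eps$ and $\sum_k(f_k+g)(y_k-x_k)\leq0$ for every $y\in\Pi$. Letting $y$ differ from $x$ in the $k$-th coordinate only, we see that $f_k+g$ attains its supremum on $C_k$ at $x_k$.
\end{step}

\begin{step}\label{step-separable}
It suffices to solve \eqref{eq-goal} when $X$ is separable. To see this, define
$$
\gamma(w)=\sup\{L(y)-\eps\|S(y)-w\|\colon y\in\Pi\}\qquad(w\in X),
$$
so that \eqref{eq-goal} reads $\gamma(S(x))\leq L(x)$. Let $Y_1$ be a one-dimensional subspace of $X$. Given a separable closed subspace $Y_n$, take a countable dense subset $G_n$ of it and, for each $w\in G_n$, a sequence in $\Pi$ along which the supremum $\gamma(w)$ is approached. Let $Y_{n+1}$ be the closed linear span of $Y_n$ and all the coordinates of all the terms of these sequences.

Let $Y$ be the closure of $\bigcup_nY_n$, let $\Pi_Y=\prod_k(C_k\cap Y)$, which is non-empty, and define $\gamma_Y$ like $\gamma$ with $\Pi_Y$ in place of $\Pi$. The functions $\gamma$ and $\gamma_Y$ are $\eps$-Lipschitz and agree on $\bigcup_nG_n$, hence on $Y$. If $x\in\Pi_Y$ solves \eqref{eq-goal} for the sets $C_k\cap Y$ in the separable space $Y$, then $S(x)\in Y$ and $\gamma(S(x))=\gamma_Y(S(x))\leq L(x)$, as required.
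\end{step}

\begin{step}\label{step-representation}
Since the simultaneous Bishop--Phelps property is invariant under isomorphisms, we could suppose from the start that $X$ is a closed subspace of an order continuous Banach lattice. By Step~\ref{step-separable}, we may also suppose that $X$ is separable. It is then contained in a closed ideal with a weak unit \cite[Proposition~1.a.9]{LT}, and every order continuous Banach lattice with a weak unit is order isometric to an order continuous function space \cite[Theorem~1.b.14]{LT}. From now on, $X$ is a closed subspace of such a space $E$, and $p$ and $\rho$ are given by Lemmas~\ref{lemma-norm} and~\ref{lemma-rho}.
\end{step}

\begin{step}\label{step-variational}
Put $\eta=\eps/3$. By Lemma~\ref{lemma-rho}, we can apply Observation~\ref{obs-Ekeland} to the norm closure $\overline D$ of $D$, with $q=p$. We get $(z,t)\in\overline D$ such that
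\begin{equation}\label{eq-variational}
L(y)+\eta\,p(S(y))\leq t+\eta\,p(z)+\eta\,\rho(z,S(y))\qquad(y\in\Pi).
\end{equation}
By Lemmas~\ref{lemma-norm}.(a) and~\ref{lemma-rho}.(b), this implies that
\begin{equation}\label{eq-cone}
L(y)-t\leq\eps\|S(y)-z\|\qquad(y\in\Pi).
\end{equation}
It remains to prove that $(z,t)$ belongs to $D$.
\end{step}

\begin{step}\label{step-Komlos}
There is a sequence $x^n=(x^n_k)_{k\in\N}$ in $\Pi$ such that
\begin{enumerate}[(i)]
\item $\|S(x^n)-z\|\to0$ and $L(x^n)\to t$;
\item for every $k$, the sequence $(x_k^n)_{n\in\N}$ has a finite limit almost everywhere.
\end{enumerate}
Indeed, start with any sequence satisfying (i). Let $\nu$ be the probability on $\N$ with $\nu(\{k\})=2^{-k}$. The functions $(\omega,k)\longmapsto x^n_k(\omega)$ form a bounded sequence in $L_1(\mu\otimes\nu)$. By Koml\'os' theorem \cite{Komlos}, it has a subsequence whose arithmetic means converge almost everywhere to an integrable function. These means satisfy (ii). They belong to $\Pi$ by convexity, and they satisfy (i) because $S$ and $L$ are affine.
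\end{step}

\begin{step}\label{step-exchange}
We claim that, for every $k$, the sequence $(x^n_k)_{n\in\N}$ is Cauchy in norm. Otherwise, there are $k\in\N$, $\delta>0$ and indices $n_j,n_j'\to\infty$ such that
$$
h_j:=x_k^{n'_j}-x_k^{n_j}\qquad\text{satisfies}\qquad\|h_j\|\geq2\delta\quad(j\in\N).
$$
Interchanging $n_j$ and $n_j'$ when necessary, we may assume that $f_k(h_j)\geq0$. Let $y^j\in\Pi$ be obtained from $x^{n_j}$ by replacing its $k$-th coordinate with $x_k^{n_j'}$, and write
$$
u_j:=S(y^j)-z=h_j+\bigl(S(x^{n_j})-z\bigr).
$$
By (ii), $h_j\to0$ almost everywhere. Together with (i), this shows that $u_j\to0$ in measure and that $\|u_j\|\geq\delta$ for large $j$. Moreover, $L(y^j)=L(x^{n_j})+f_k(h_j)\geq L(x^{n_j})$. Therefore, \eqref{eq-variational} and Lemma~\ref{lemma-rho}.(b) give
$$
p(z+u_j)\leq p(z)+\frac{t-L(x^{n_j})}{\eta}+2\bigl\||z|\wedge|u_j|\bigr\|.
$$
The last two terms tend to zero, by (i) and \eqref{eq-dominated}. Hence $\limsup_jp(z+u_j)\leq p(z)$, which contradicts Lemma~\ref{lemma-norm}.(d).
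\end{step}

\begin{step}
As $C_k$ is closed, $x_k:=\lim_nx_k^n$ belongs to $C_k$. By the continuity of $S$ and $L$, the point $x=(x_k)\in\Pi$ satisfies $S(x)=z$ and $L(x)=t$. So \eqref{eq-cone} is exactly \eqref{eq-goal}, and $X$ has the simultaneous Bishop--Phelps property.

Taking all the $f_k$ equal, we get the density of $\bigcap_k\Sigma(C_k)$. In particular, $\Sigma(C)\cap\Sigma(B_X)$ is dense for every bounded closed convex set $C$, and $C$ is not antiproximinal by \eqref{eq-criterion}.\qedhere
\end{step}
\end{proof}

\subsection{Remarks and an extension of the theorem}

Boundedness cannot be omitted from the last assertion of Theorem~\ref{theorem-main}, because the kernel of a functional which does not attain its norm is antiproximinal. On the other hand, that assertion also applies to complex $L_1(\mu)$, which as a real space is isomorphic to a real $L_1$-space.

The hypothesis on $c_0$ is necessary. This follows from the results of \cite{BJM,ET}, but we include a short argument. As in \cite{KLMW,Martin,Read}, it perturbs the norm in a direction lying outside the linear span of the norm-attaining functionals.

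\begin{remark}\label{remark-c0}
{\slshape Let $X=c_0\oplus_\infty Y$, where $Y$ is any Banach space, possibly zero. Then $\NA(X,\R)$ does not span $X^*$, and $X$ contains a bounded closed convex antiproximinal set.}

Indeed, let $(e_n)$ be the canonical basis of $c_0$. If $f\in\NA(X,\R)$, then its restriction to $c_0$ attains its norm, so $f(e_n)=0$ for large $n$. Hence the functional $v$ given by $v|_Y=0$ and $v(e_n)=2^{-n-1}$ is not in the span of $\NA(X,\R)$. Since $\|v\|=1/2$, the closed convex set
$$
C=\{x\in X\colon\|x\|+v(x)\leq1\}
$$
is bounded and has the origin in its interior. Suppose that a non-zero $f\in\NA(X,\R)$ attains its supremum on $C$ at $x$, so that $x\neq0$. Take $n$ such that $f(e_n)=0$ and the $n$-th coordinate of $x$ has modulus less than $\|x\|$. For small $\lambda>0$, we have $\|x-\lambda e_n\|\leq\|x\|$ and $v(x-\lambda e_n)<v(x)$. Thus $x-\lambda e_n$ is an interior point of $C$ at which $f$ attains its supremum, which is absurd.

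Taking $Y=\{0\}$, we see that any space containing a copy of $c_0$ has two bounded closed convex subsets $C_1$, $C_2$ such that every element of $\Sigma(C_1)\cap\Sigma(C_2)$ vanishes on that copy. Consequently, {\slshape a Banach lattice has the simultaneous Bishop--Phelps property if and only if it does not contain $c_0$.}
\end{remark}

The scheme of the proof also works in some spaces with no lattice structure. A Banach space $X$ is \emph{$L$-embedded} if $X^{**}=X\oplus_1X_s$ for some closed subspace $X_s$. Examples include the preduals of von Neumann algebras and the quotient $L_1/H^1_0$, regarded as real spaces, see \cite[Chapter~IV]{HWW}. Here the given norm plays the role of $p$, and weak-star compactness replaces Koml\'os' theorem.

\begin{proposition}\label{prop-Lembedded}
Every Banach space isomorphic to a closed subspace of an $L$-embedded space has the simultaneous Bishop--Phelps property.
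\end{proposition}

\begin{proof}
We may suppose that $X$ itself is $L$-embedded. We first prove an approximation statement.

\emph{Claim.} Let $G\subset X\times\R$ be convex, and suppose that its weak-star closure in $X^{**}\times\R$ contains $(c+\tau,r)$, where $c\in X$ and $\tau\in X_s$. Then, for $v\in X$ and $\delta>0$, there is $(w,s)\in G$ with
$$
s>r-\delta,\qquad\|w+v\|>\|c+v\|+\|\tau\|-\delta,\qquad\|w-c\|<\|\tau\|+\delta.
$$
To prove it, put $\beta=\|c+v\|+\|\tau\|-\delta$. As $\|c+v+\tau\|>\beta$, there is $\phi\in B_{X^*}$ with $(c+v+\tau)(\phi)>\beta$. The set
$$
H=\{w\in X\colon\phi(w+v)>\beta\text{ and }(w,s)\in G\text{ for some }s>r-\delta\}
$$
is convex, and $c+\tau$ lies in its weak-star closure. By the separation theorem,
$$
\dist(c,H)=\sup_{\psi\in B_{X^*}}\,\inf_{w\in H}\psi(w-c)\leq\sup_{\psi\in B_{X^*}}\tau(\psi)=\|\tau\|,
$$
and the claim follows.

Now adopt the notation of Step~\ref{step-primal}, which is valid in every Banach space. Observation~\ref{obs-Ekeland}, with $q=\|\cdot\|$, $\rho(z,w)=\frac12\|w-z\|$ and $\eta=\eps/2$, gives $(z,t)\in\overline D$ such that
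\begin{equation}\label{eq-Lembedded}
s-t+\eta\bigl(\|w\|-\|z\|\bigr)\leq\frac\eta2\|w-z\|\qquad\bigl((w,s)\in D\bigr).
\end{equation}
This implies \eqref{eq-cone}, so we only have to show that $(z,t)\in D$. Take $x^n\in\Pi$ with $(S(x^n),L(x^n))\to(z,t)$, and let $x_k^{**}$ be the weak-star limit of $(x_k^n)_{n\in\N}$ along a fixed free ultrafilter. By the uniform convergence of the series defining $S$ and $L$,
$$
\sum_{k=1}^\infty x_k^{**}=z\qquad\text{and}\qquad\sum_{k=1}^\infty x_k^{**}(f_k)=t.
$$
Since the sets $C_k$ are weakly closed, it is enough to check that every $x_k^{**}$ belongs to $X$.

Fix $k$, write $x_k^{**}=a+\sigma$ with $a\in X$ and $\sigma\in X_s$, and put $b=z-a$ and $r=x_k^{**}(f_k)$. We have $D=D_1+D_2$, where
$$
D_1=\bigl\{(y_k,f_k(y_k))\colon y\in\Pi\bigr\},\qquad D_2=\Bigl\{\sum_{i\neq k}(y_i,f_i(y_i))\colon y\in\Pi\Bigr\}.
$$
The weak-star closures of these convex sets contain $(a+\sigma,r)$ and $(b-\sigma,t-r)$, respectively. Given $\delta>0$, apply the claim to $D_1$ with $v=b$ to get $(w_1,s_1)$, and then to $D_2$ with $v=w_1$ to get $(w_2,s_2)$. The point $(w,s)=(w_1+w_2,s_1+s_2)$ of $D$ satisfies $s>t-2\delta$, $\|w-z\|<2\|\sigma\|+2\delta$, and
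$$
\|w\|>\|b+w_1\|+\|\sigma\|-\delta>\|z\|+2\|\sigma\|-2\delta.
$$
Inserting these estimates in \eqref{eq-Lembedded} and letting $\delta\to0$, we obtain $2\eta\|\sigma\|\leq\eta\|\sigma\|$. Hence $\sigma=0$.
\end{proof}

\subsection{Some consequences for nearest points}

In the spaces considered above, nearest points are abundant enough to recover the set. Using three sets instead of two, we also get a result on closest pairs.

\begin{proposition}\label{prop-near}
Let $X$ have the simultaneous Bishop--Phelps property, and let $C$, $C'$ be bounded closed convex subsets of $X$. Then:
\begin{enumerate}[(a)]
\item $C$ is the closed convex hull of $\near(C)$;
\item there is $x\in X$ such that the distance between $C$ and $x+C'$ equals one and is attained.
\end{enumerate}
\end{proposition}

\begin{proof}
The set $\Lambda$ of non-zero elements of $\Sigma(C)\cap\Sigma(-C')\cap\NA(X,\R)$ is dense in $X^*$ and stable under multiplication by positive numbers. Let $f\in\Lambda$ have norm one. Choose $c\in C$, $c'\in C'$ and $u\in B_X$ such that $f(c)=\sup f(C)$, $f(c')=\inf f(C')$ and $f(u)=1$.

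(a). For $y\in C$, we have $\|c+u-y\|\geq f(c-y)+1\geq1=\|u\|$. So $c+u\notin C$ and $c\in\near(C)$. It follows that $\sup f(\near(C))=\sup f(C)$ for every $f\in\Lambda$ and, by density, for every $f\in X^*$. The separation theorem gives the result.

(b). Put $x=c-c'+u$. For $y\in C$ and $y'\in C'$,
$$
\|x+y'-y\|\geq f(c-y)+f(y'-c')+1\geq1,
$$
while $\|x+c'-c\|=1$.
\end{proof}

\subsection{Relation with the linear structure of norm-attaining functionals}\label{subsec-NA}

If $X$ has the Radon--Nikod\'ym property, then $\NA(X,\R)$ is residual, and this forces it to have some algebraic structure, see \cite[Proposition~5.6]{KLMW}. The same conclusions hold for every equivalent norm on $L_1[0,1]$, although the set of norm-attaining functionals may then be of the first category.

\begin{proposition}\label{prop-NA}
Let $X$ be an infinite-dimensional Banach space with the simultaneous Bishop--Phelps property. Then:
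\begin{enumerate}[(a)]
\item for every countable $F\subset X^*$, the set $\{g\in X^*\colon g+F\subset\NA(X,\R)\}$ is dense in $X^*$;
\item every element of $X^*$ is the difference of two norm-attaining functionals;
\item there is a linearly independent sequence in $X^*$ all of whose finite rational combinations attain their norm.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), given $f\in X^*$, use \eqref{eq-SBP} with $C_k=B_X$ and with $(f_k)$ running through $f+F$. For (b), apply (a) to $F=\{0,f\}$.

(c). Suppose that $g_1,\ldots,g_n$ have been chosen ($n\geq0$) and that their $\Q$-linear span $F$ is contained in $\NA(X,\R)$. By (a), there is $g_{n+1}$ outside their real span with $g_{n+1}+F\subset\NA(X,\R)$. For $f\in F$ and $r\in\Q\setminus\{0\}$, the functional $rg_{n+1}+f=r(g_{n+1}+f/r)$ attains its norm, so the induction continues.
\end{proof}

Mart\'{\i}n proved that every separable Banach space containing $c_0$ has an equivalent norm whose set of norm-attaining functionals is algebraically trivial \cite[Proposition~4]{Martin}. For lattices, we can now give the converse.

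\begin{proposition}\label{prop-characterization}
Let $X$ be an infinite-dimensional separable Banach space which is either a Banach lattice or a closed subspace of an order continuous Banach lattice. The following are equivalent:
\begin{enumerate}[(i)]
\item $X$ contains an isomorphic copy of $c_0$;
\item for some equivalent norm, $X$ contains a bounded closed convex antiproximinal set;
\item for some equivalent norm, the norm-attaining functionals do not span $X^*$;
\item for some equivalent norm, the set of norm-attaining functionals is algebraically trivial.
\end{enumerate}
\end{proposition}

\begin{proof}
If (i) holds, then $X$ is isomorphic to $c_0\oplus_\infty Y$ for some $Y$, by Sobczyk's theorem. So (ii) and (iii) follow from Remark~\ref{remark-c0}, and (iv) is the result just quoted. If (i) fails, Theorem~\ref{theorem-main} applies to every equivalent norm on $X$. It excludes (ii), and Proposition~\ref{prop-NA} excludes (iii) and (iv).
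\end{proof}

We do not know whether the lattice hypothesis can be removed. Our proof uses it to obtain convex combinations which converge in measure, and to produce a weakly unconditionally Cauchy series in Lemma~\ref{lemma-rho}.

\begin{openproblem}
Does every Banach space which does not contain $c_0$ have the simultaneous Bishop--Phelps property?
\end{openproblem}

\end{document}
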